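\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\full}{\underline{1}}

\title{Stationary measures for the Porous Medium Model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Blondel's theorem that every stationary measure of the one-dimensional Porous Medium Model, or of its variants, is a combination of a measure on frozen configurations and of Bernoulli product measures. Applying de Finetti's theorem to the environment of two adjacent particles identifies the whole non-frozen part at once, so that no exceptional invariant set has to be examined. Reversibility comes from the entropy balance of Holley and Stroock, in a form that needs no truncation and no study of the support.
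\end{abstract}

\section{Introduction}

In the Porous Medium Model (PMM), each site of $\Z$ holds at most one particle, and the contents of $x$ and $x+1$ are exchanged at rate $\eta(x-1)+\eta(x+2)$. The model goes back to \cite{BT}, and its hydrodynamic equation $\partial_t\rho=\Delta(\rho^2)$ was derived in \cite{GLT}. Two families of stationary measures are apparent: the Bernoulli product measures, and the measures carried by configurations whose particles are too far apart to move. Blondel \cite{blondel} proved that every stationary measure, translation invariant or not, is a mixture of these. The purpose of this note is to simplify her proof, which is the only one we know of.

We keep the two stages of \cite{blondel}: stationary measures are reversible, and reversible measures can be identified using mobile clusters and de Finetti's theorem. Each stage is carried out differently.

For the identification, \cite{blondel} splits the non-frozen configurations into four invariant sets. Exchangeability is proved on one of them, and the other three (finitely many particles, holes, or active particles) are excluded by translation and reflection arguments. Here we restrict the measure to the event that $0$ and $1$ are occupied. The other sites are then exchangeable, and de Finetti's theorem gives one formula for the probability of every non-frozen finite configuration. Summing this formula proves the theorem. The device of applying de Finetti's theorem next to two marked sites and then dividing by $\rho^2$ is known from Pitman's description of coalescents with multiple collisions \cite{pitman}.

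For reversibility, the comparison of bulk and boundary entropy production is due to Holley and Stroock \cite{HS}; see also \cite[Section IV.5]{liggett} and, for degenerate rates, \cite{NS}. When rates can vanish, the logarithms involved may be undefined or unbounded. In \cite{blondel} this is handled by a positivity lemma, by modified entropies for the exceptional sets, and by a multiscale truncation of the boundary terms. The argument of \cite{MST} for constrained spin models also uses a truncation. We obtain positivity by averaging with a product measure. We then measure the irreversibility of an edge by the best constant in a one-sided $L^2$ inequality, in the spirit of the variational formula for Dirichlet forms \cite{DV}. This single quantity bounds the boundary terms by its definition, and is bounded by the bulk terms through the Cauchy--Schwarz inequality. Neither truncation nor subadditivity is needed.

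Section~\ref{s:facts} contains the one combinatorial fact we use. The theorem is deduced in Section~\ref{s:proof} from reversibility (Lemma~\ref{l:rev}), which is proved in Section~\ref{s:rev}. Beyond basic measure theory, only de Finetti's theorem is used without proof.

\section{Model and result}

\subsection{Notations and definitions}

Let $\Omega=\{0,1\}^\Z$. For $n\geq1$, let $\Lambda_n=\{-n,\ldots,n\}$ and $\Omega_n=\{0,1\}^{\Lambda_n}$. We read $\sigma\in\Omega_n$ as a word of length $2n+1$, and $|\sigma|$ is its number of particles (letters $1$). We write $\mathbf 1_\sigma$ for the indicator of the cylinder $\{\eta_{|\Lambda_n}=\sigma\}$ and $\nu(\sigma)$ for its mass under a measure $\nu$. A function is \emph{local} if it depends on finitely many sites. For $\rho\in[0,1]$, $\mu_\rho$ is the Bernoulli product measure of density $\rho$; thus $\mu_1$ is the Dirac mass at the full configuration $\full$. The configuration $\eta^{x,x+1}$ is $\eta$ with its values at $x$ and $x+1$ exchanged, and
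\[
\nabla_xf(\eta)=f(\eta^{x,x+1})-f(\eta).
\]
We work with the same class of rates as \cite{blondel}.

\begin{assumption}\label{ass}
The rates are $c_x(\eta)=c_0(\eta(x+\cdot))$, where $c_0:\Omega\to[0,\infty)$ is local, satisfies $c_0(\eta^{0,1})=c_0(\eta)$, and is positive exactly when $\eta(-1)+\eta(2)>0$.
\end{assumption}

The generator acts on local functions by
\[
\cL f=\sum_{x\in\Z}c_x\nabla_xf,
\]
and a probability measure $\nu$ is \emph{stationary} if $\nu(\cL f)=0$ for every local $f$.

\begin{definition}
A \emph{mobile cluster} is a pair of particles at distance $1$ or $2$. We denote by
\begin{itemize}
\item $\cF$ the set of \emph{frozen} configurations, those without a mobile cluster;
\item $\cE$ the set of configurations with infinitely many mobile clusters and infinitely many empty sites;
\item $G_n$ the set of words of $\Omega_n$ that contain a mobile cluster, that is, a block $11$ or $101$. We also write $G_n$ for the event $\{\eta_{|\Lambda_n}\in G_n\}$.
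\end{itemize}
\end{definition}

These are the sets $\cF$, $\cE$ and $G_n$ of \cite{blondel}. On $\cF$, the inequality $c_x(\eta)>0$ forces $\eta(x)=\eta(x+1)=0$. Hence $\cL f$ vanishes on $\cF$, and every probability measure on $\cF$ is stationary. Since exchanging $x$ and $x+1$ preserves both $c_x$ and $\mu_\rho$, we also have
\begin{equation}\label{e:mu}
\mu_\rho(c_x\nabla_xf)=0\qquad\text{for all $x\in\Z$ and all local $f$}.
\end{equation}
So the measures $\mu_\rho$ and their mixtures are stationary.

\subsection{Main result}

\begin{theorem}[Blondel \cite{blondel}]\label{t:main}
Let Assumption~\ref{ass} hold and let $\nu$ be stationary. There is a finite measure $\gamma$ on $(0,1]$ such that
\begin{equation}\label{e:main}
\nu=\nu(\,\cdot\cap\cF)+\int_{(0,1]}\mu_\rho\,d\gamma(\rho).
\end{equation}
In particular,
\begin{equation}\label{e:decomp}
\nu=\nu(\cF)\,\nu_\cF+\nu(\cE)\,\nu_\cE+\nu(\{\full\})\,\mu_1,
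\end{equation}
where $\nu_\cF$ and $\nu_\cE$ are stationary probability measures carried by $\cF$ and $\cE$, and $\nu_\cE=\int\mu_\rho\,d\lambda(\rho)$ for some probability measure $\lambda$ on $(0,1)$.
\end{theorem}

\begin{remark}
Theorem~1 of \cite{blondel} is printed without the last term of \eqref{e:decomp}. That term is necessary, because $\mu_1$ is stationary and $\full\notin\cF\cup\cE$. The omission is only a slip, as the introduction of \cite{blondel} counts $\mu_1$ among the product measures. When $\nu(\{\full\})=0$, \eqref{e:decomp} is exactly the printed statement.
\end{remark}

\section{A fact about connections}\label{s:facts}

\begin{definition}
A \emph{move} replaces three consecutive letters of a word according to $110\leftrightarrow101$ or $101\leftrightarrow011$. Two words are \emph{connected} if finitely many moves lead from one to the other.
\end{definition}

A move is thus an exchange of two sites $x,x+1$ in the presence of a particle at $x-1$ or $x+2$. The following property of mobile clusters also appears in \cite[Lemma~1]{blondel}.

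\begin{lemma}\label{l:conn}
Two words of $G_n$ with the same number of particles are connected.
\end{lemma}

\begin{proof}
After at most one move, a word of $G_n$ has the form $u11v$; call $uv$ its remainder. The block $11$ can slide across any letter: this is trivial for a $1$, and $110\leftrightarrow101\leftrightarrow011$ does it for a $0$. So we can place the block anywhere without changing the remainder. The move $u1101v\leftrightarrow u1110v$ then lets us exchange any two adjacent letters of the remainder. Such exchanges link any two remainders with the same length and number of particles.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Stationarity enters only through the next lemma, which is proved in Section~\ref{s:rev}.

\begin{lemma}\label{l:rev}
If $\nu$ is stationary, then $\nu(c_x\nabla_xf)=0$ for all $x\in\Z$ and all local $f$. In particular, $\nu(\sigma)=\nu(\sigma')$ whenever $\sigma,\sigma'\in\Omega_n$ are connected.
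\end{lemma}

We use de Finetti's theorem \cite[Section VII.4]{feller} in the following form. Let $S$ be countably infinite, and let $m$ be a finite measure on $\{0,1\}^S$ that is exchangeable, i.e.\ invariant under permutations of finitely many sites. Then there is a finite measure $\kappa$ on $[0,1]$ such that every cylinder prescribing $k$ ones and $l$ zeros has mass $\int\rho^k(1-\rho)^l\,d\kappa(\rho)$, with the convention $0^0=1$.

\medskip

Let $\nu$ be stationary. By Lemmas~\ref{l:conn} and~\ref{l:rev},
\begin{equation}\label{e:count}
\text{for $\sigma\in G_n$, the probability $\nu(\sigma)$ depends only on $n$ and $|\sigma|$.}
\end{equation}
View the restriction of $\nu$ to $\{\eta(0)=\eta(1)=1\}$ as a finite measure on $\{0,1\}^{\Z\setminus\{0,1\}}$. Every word of $\Omega_n$ with particles at $0$ and $1$ belongs to $G_n$, so this measure is exchangeable by \eqref{e:count}. Hence there is a finite measure $\kappa$ on $[0,1]$ such that
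\begin{equation}\label{e:formula}
\nu(\sigma)=\int_{[0,1]}\rho^{|\sigma|-2}(1-\rho)^{2n+1-|\sigma|}\,d\kappa(\rho)
\end{equation}
for all $n\geq1$ and all $\sigma\in\Omega_n$ with $\sigma(0)=\sigma(1)=1$. By \eqref{e:count} again, \eqref{e:formula} holds for \emph{every} $\sigma\in G_n$.

There are $2n$ words in $G_n$ made of one block $11$ and zeros elsewhere. By \eqref{e:formula}, each has probability at least $\kappa(\{0\})$. As $n$ is arbitrary, $\kappa(\{0\})=0$. Setting $d\gamma=\rho^{-2}d\kappa$ on $(0,1]$, we can therefore rewrite \eqref{e:formula} as $\nu(\sigma)=\int\mu_\rho(\sigma)\,d\gamma(\rho)$ for $\sigma\in G_n$. Summing over $\sigma$ gives, for any event $A$ depending on finitely many sites and all large $n$,
\[
\nu(A\cap G_n)=\int_{(0,1]}\mu_\rho(A\cap G_n)\,d\gamma(\rho).
\]
The events $G_n$ increase to $\cF^c$, and $\mu_\rho(\cF^c)=1$ for $\rho>0$. By monotone convergence,
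\[
\nu(A\cap\cF^c)=\int_{(0,1]}\mu_\rho(A)\,d\gamma(\rho).
\]
The choice $A=\Omega$ shows that $\gamma$ is finite. Since such events $A$ determine a finite measure, \eqref{e:main} follows.

Finally, $\mu_\rho(\cE)=1$ for $0<\rho<1$, so \eqref{e:main} gives $\gamma((0,1))=\nu(\cE)$ and $\gamma(\{1\})=\nu(\{\full\})$. We obtain \eqref{e:decomp} by taking $\nu_\cF=\nu(\cdot\,|\,\cF)$ and letting $\lambda$ be the normalized restriction of $\gamma$ to $(0,1)$. If the corresponding weight is zero, take $\nu_\cF=\mu_0$ or $\lambda=\delta_{1/2}$ instead. Both $\nu_\cF$ and $\nu_\cE$ are stationary, as noted around \eqref{e:mu}. \qed

\section{Proof of reversibility (Lemma~\ref{l:rev})}\label{s:rev}

The second assertion follows from the first. Indeed, if $\sigma'=\sigma^{x,x+1}$ is obtained from $\sigma$ by a move, then $c_x>0$ on the cylinder of $\sigma$. The local function $f=\mathbf 1_\sigma/c_x$, set to $0$ off that cylinder, satisfies $c_x\nabla_xf=\mathbf 1_{\sigma'}-\mathbf 1_\sigma$.

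For the first assertion, we divide the rates by a constant so that $c_x\leq1$, and fix $R\geq1$ such that $c_0$ depends only on the sites of $\Lambda_R$. By \eqref{e:mu}, replacing $\nu$ with $\frac12(\nu+\mu_{1/2})$ affects neither the hypothesis nor the conclusion. So we may assume that $\nu(\sigma)>0$ for every word $\sigma$.

Write $\|\cdot\|$ for the norm of $L^2(\nu)$ and $t^+=\max(t,0)$. Let $a_x$ be the smallest non-negative number such that
\begin{equation}\label{e:a}
\nu(c_x\nabla_xf)\leq a_x\,\big\|(\nabla_xf)^+\big\|\qquad\text{for all local $f$}.
\end{equation}
Since $0\leq c_x\leq1$, we have $a_x\leq1$. It suffices to prove that $a_x=0$, for we can then apply \eqref{e:a} to $f$ and $-f$.

Let $p_n$ be the local function equal to $\nu(\sigma)$ on the cylinder of each $\sigma\in\Omega_n$, and set
\[
r_{n,x}(\eta)=\frac{p_n(\eta^{x,x+1})}{p_n(\eta)},\qquad
e_n(x)=-\nu(c_x\nabla_x\log p_n)=-\nu(c_x\log r_{n,x}).
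\]
Stationarity, applied to $\log p_n$, is the entropy balance
\begin{equation}\label{e:balance}
\sum_{|x|\leq n+1}e_n(x)=0.
\end{equation}

\paragraph{Boundary terms.} We first check that $\nu(r_{n,x})\leq2$ for all $n$ and $x$. Let $T$ be the bijection of $\Omega_n$ that exchanges $x$ and $x+1$ if both lie in $\Lambda_n$, flips the one that lies in $\Lambda_n$ if there is exactly one, and is the identity otherwise. If $\eta$ restricts to $\sigma$ on $\Lambda_n$, then $\eta^{x,x+1}$ restricts to $\sigma$ or $T\sigma$. Hence $\nu(r_{n,x})\leq\sum_{\sigma\in\Omega_n}[\nu(\sigma)+\nu(T\sigma)]=2$. Now \eqref{e:a} with $f=\log p_n$, and the inequality $\log t\leq\sqrt t$, give
\begin{equation}\label{e:boundary}
-e_n(x)\leq a_x\,\big\|(\log r_{n,x})^+\big\|\leq\sqrt2\,a_x.
\end{equation}

\paragraph{Bulk terms.} Let $|x|\leq n-R$, let $f$ depend only on the sites of $\Lambda_n$, and put $g=(\nabla_xf)^+$. The exchange reverses the sign of $\nabla_xf$, so $\nabla_xf(\eta)=g(\eta)-g(\eta^{x,x+1})$. Both $c_x$ and $g$ are functions on $\Omega_n$, and the exchange preserves $c_x$. The change of variables $\sigma\mapsto\sigma^{x,x+1}$ therefore yields
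\begin{equation}\label{e:parts}
\nu(c_x\nabla_xf)=\sum_{\sigma\in\Omega_n}c_x(\sigma)\big[\nu(\sigma)-\nu(\sigma^{x,x+1})\big]g(\sigma)
=\nu\big(c_x(1-r_{n,x})(\nabla_xf)^+\big).
\end{equation}
We use this identity twice. First take $f=-\log p_n$. Since $-\log t\geq1-t$ and $c_x\geq c_x^2$,
\begin{equation}\label{e:positive}
e_n(x)=\nu\big(c_x(1-r_{n,x})(-\log r_{n,x})^+\big)\geq\big\|c_x(1-r_{n,x})^+\big\|^2\geq0.
\end{equation}
Next fix any $x$ and any local $f$. For all large $n$, \eqref{e:parts}, the Cauchy--Schwarz inequality and \eqref{e:positive} give $\nu(c_x\nabla_xf)\leq\sqrt{e_n(x)}\,\|(\nabla_xf)^+\|$. By minimality of $a_x$,
\begin{equation}\label{e:bulk}
a_x^2\leq\liminf_{n\to\infty}e_n(x).
\end{equation}

\paragraph{Conclusion.} The bulk terms are non-negative, so Fatou's lemma applies to them. Using \eqref{e:bulk}, and then \eqref{e:balance} and \eqref{e:boundary}, we get
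\[
\sum_{x\in\Z}a_x^2\;\leq\;\liminf_{n\to\infty}\sum_{|x|\leq n-R}e_n(x)\;\leq\;\sqrt2\,\liminf_{n\to\infty}\sum_{n-R<|x|\leq n+1}a_x.
\]
The last sum has $2R+2$ terms, each at most $1$. Thus $\sum_xa_x^2<\infty$, and so $a_x\to0$ as $|x|\to\infty$. The right-hand side is then zero, and hence $a_x=0$ for every $x$. \qed

\begin{thebibliography}{10}

\bibitem{BT}
L.~Bertini and C.~Toninelli.
Exclusion processes with degenerate rates: convergence to equilibrium and tagged particle.
\emph{J. Stat. Phys.}, 117:549--580, 2004.

\bibitem{blondel}
O.~Blondel.
Stationary measures for the Porous Medium Model.
arXiv:2411.17524, 2024.

\bibitem{DV}
M.~D. Donsker and S.~R.~S. Varadhan.
Asymptotic evaluation of certain Markov process expectations for large time, I.
\emph{Comm. Pure Appl. Math.}, 28:1--47, 1975.

\bibitem{feller}
W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications}, volume II.
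Wiley, second edition, 1971.

\bibitem{GLT}
P.~Gon\c{c}alves, C.~Landim, and C.~Toninelli.
Hydrodynamic limit for a particle system with degenerate rates.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 45:887--909, 2009.

\bibitem{HS}
R.~A. Holley and D.~W. Stroock.
In one and two dimensions, every stationary measure for a stochastic Ising model is a Gibbs state.
\emph{Comm. Math. Phys.}, 55:37--45, 1977.

\bibitem{liggett}
T.~M. Liggett.
\emph{Interacting Particle Systems}.
Springer, 1985.

\bibitem{MST}
F.~Martinelli, A.~Shapira, and C.~Toninelli.
Long time behaviour of one facilitated kinetically constrained models: results and open problems.
arXiv:2510.20461, 2025.

\bibitem{NS}
C.~Neuhauser and A.~Sudbury.
The biased annihilating branching process.
\emph{Adv. in Appl. Probab.}, 25:24--38, 1993.

\bibitem{pitman}
J.~Pitman.
Coalescents with multiple collisions.
\emph{Ann. Probab.}, 27:1870--1902, 1999.

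\end{thebibliography}

\end{document}
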